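# Unification in LTL with Parameters Is Undecidable but Unitary

Claude

*Autonomous unpublished manuscript*

**Abstract.** A unifier of a temporal formula replaces its variables by formulae so that the result is valid, while its parameters are left untouched. We prove that unifiability with parameters in LTL is undecidable, already for formulae with one variable, one parameter and no temporal operator other than **X**. Nevertheless, every unifiable formula has a most general unifier, although no algorithm can find it. We also show that the **X**-fragment, where unifiability is known to be decidable, has nullary unification even without parameters. This answers two questions of Balbiani, Gencer, Rostamigiv and Tinchev.

## 1 Introduction

Unification asks whether a formula can be made valid by substituting formulae for its variables. In logic it underlies the study of admissible rules. In verification it is the problem of filling the holes of a partially written specification. The holes are usually meant to describe the behaviour of some fixed signals, which must not themselves be replaced. Such atoms are called *parameters* or *constants*.

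Without parameters, linear temporal logic (LTL) is well understood. Unifiability is trivially decidable, since it suffices to try truth constants. Rybakov proved that admissibility is decidable [Ryb08]. Babenyshev and Rybakov proved that every unifiable formula has a computable most general unifier [BR11]. With parameters, positive results are known for two kinds of neighbouring logics. Jeřábek obtained decision procedures for a large class of transitive modal logics [Jer15], which covers many logics with an operator like **G** but nothing like **X**. Van Gool and Marti proved decidability when both the formula and its unifiers use only **X** [vG24]. On the negative side, unification is undecidable for modal logics with a universal modality [WZ08] and for the basic modal logic K (see [Paw26]). These are logics of branching structures.

None of these results covers LTL with parameters. Balbiani, Gencer, Rostamigiv and Tinchev [BGRT20] list its decidability as an open problem. They also ask for the unification type of the **X**-fragment without parameters. With parameters, they observe that the argument of [BG17] shows this fragment to be nullary.

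We settle both questions. Unifiability in LTL is undecidable with a single variable and a single parameter (Theorem 18). The hard instances belong to the **X**-fragment, so the difficulty comes entirely from allowing **U** in the unifiers. Most general unifiers still exist in the presence of parameters (Theorem 19), but the algorithm of [BR11] cannot be extended to find them (Corollary 20). Finally, the **X**-fragment is nullary without parameters (Theorem 21).

The undecidability proof views a unifier as a counter-free way of resolving the choices of a nondeterministic system. We design a system in which the absence of counters forces two states of the resolver to make identical choices, so that they can be joined into a pair that exchanges messages. The same argument applies to pairs, quadruples and so on. This yields tapes of unbounded length, and the doubling ends only if a given machine halts.

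## 2 Linear Temporal Logic and Unification

This section fixes the notation and recalls the classical facts that we use.

**Definition 1 (LTL).** *Each atom is either a variable or a parameter. Formulae are given by*

$$\varphi ::= a \mid \neg\varphi \mid \varphi\wedge\varphi \mid \mathbf X\varphi \mid \varphi\,\mathbf U\,\varphi$$

*where $a$ is an atom. They are interpreted as usual on infinite words whose letters are sets of atoms. A formula is* valid *if it holds on all words. The* **X**-fragment *consists of the formulae without* **U**.

We write $w[i]$ for the $i$th letter of $w$, $w_i$ for the suffix starting there, and $w[i,j)$ for $w[i]\cdots w[j-1]$. Validity and satisfiability are decidable [SC85].

**Definition 2 (Unification).** *A* substitution *replaces variables by formulae and fixes all parameters. It is a* unifier *of $\varphi$ if it makes $\varphi$ valid. A unifier $\sigma$ is* more general *than a unifier $\tau$ if there is a substitution $\theta$ such that $\theta(\sigma(x))\leftrightarrow\tau(x)$ is valid for every variable $x$ of $\varphi$. A rule $\varphi/\psi$ is* admissible *if every unifier of $\varphi$ is a unifier of $\psi$.*

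A set of unifiers of $\varphi$ is *complete* if it contains a generalization of every unifier. A unifier is *most general* if it forms a complete set on its own. A logic is *unitary* if every unifiable formula has a most general unifier. It is *nullary* if some unifiable formula has no minimal complete set.

For a substitution $\sigma$ and a word $w$, let $\sigma[w]$ be the word that has the parameters of $w$ and contains the variable $x$ at position $i$ iff $w_i\models\sigma(x)$. Then $w\models\sigma(\varphi)$ iff $\sigma[w]\models\varphi$, and $\sigma[w_i]=\sigma[w]_i$.

*Example 3.* Let $p,q$ be parameters. The formula $x\leftrightarrow(p\vee(q\wedge\mathbf Xx))$ is unified by $x:=q\,\mathbf U\,p$, but by no formula of the **X**-fragment. The formula $(p\to\neg x)\wedge((\neg p\wedge\mathbf Fp)\to(x\leftrightarrow\neg\mathbf Xx))$ has no unifier, because $x$ would have to express that the distance to the next $p$ is odd.

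A complete deterministic automaton with a finite state set $D$ is *counter-free* if $d\cdot u^n=d$ with $n\ge1$ implies $d\cdot u=d$. In that case $d\cdot u^N=d\cdot u^{N+1}$ for all $N\geq|D|$.

We call a set of words *definable* if it is definable in first-order logic with order. A function with finite range is definable if all its fibres are. We use the following facts; see [DG08] for proofs.

- **(F1)** A set of infinite words is definable iff it is the set of models of an LTL formula [Kam68, GPSS80].
- **(F2)** A set of finite words is definable iff a counter-free automaton accepts it [Sch65, MP71]. These sets are closed under reversal and inverse morphisms.
- **(F3)** If $L$ is a definable set of infinite words and $w$ is any infinite word, then $\{u\mid uw\in L\}$ is definable. Indeed, membership of $uw$ depends only on the first-order type of $u$ of some fixed quantifier rank.

## 3 Unifiers and Resolvers

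In this section, we express a problem about finite transition systems as a unification problem. A *system* is a triple $\mathcal A=(Q,\Sigma,\Delta)$ with $Q,\Sigma$ finite and nonempty and $\Delta\subseteq Q\times\Sigma\times Q$.

**Definition 4 (Resolver).** *A* resolver *of $\mathcal A$ is a complete deterministic automaton over $\Sigma$ with a finite nonempty state set $D$, together with a labelling $\pi:D\to Q$ such that $(\pi(d),a,\pi(d\cdot a))\in\Delta$ for all $d$ and $a$.*

To obtain a counter-free resolver, it suffices to give a definable function $\rho:\Sigma^*\to Q$ with $(\rho(u),a,\rho(ua))\in\Delta$ for all $u$ and $a$. One then takes the reachable part of the product of counter-free automata for the fibres of $\rho$.

Let $Q=\{q_1,\dots,q_n\}$ and $\Sigma=\{a_1,\dots,a_m\}$. We use one parameter $p$ and write its truth values as $0$ and $1$. The letter $a_k$ is coded by the block $B_k=10^{n+k}$, and the system reads blocks from right to left. The variable $x$ codes states: for $w$ starting with $1$, it holds on $0^tw$ iff the state at $w$ is $q_t$. For a finite binary word $z$, let $\langle z\rangle$ be the formula of the **X**-fragment saying that the values of $p$ begin with $z$.

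**Definition 5.** *The formula $\varphi_{\mathcal A}$ is the conjunction of*

$$\langle0^n1\rangle\to\text{“exactly one of }\mathbf X^{n-1}x,\dots,\mathbf X^{0}x\text{ holds”}\tag{1}$$

*and, for each $k\le m$,*

$$\langle0^nB_k1\rangle\to\bigvee_{(q_s,a_k,q_t)\in\Delta}\big(\mathbf X^{2n+k+1-s}x\wedge\mathbf X^{n-t}x\big).\tag{2}$$

**Theorem 6.** *The formula $\varphi_{\mathcal A}$ is unifiable iff $\mathcal A$ has a counter-free resolver.*

We prove the first direction in a slightly stronger form, needed in Section 5. In binary words, all atoms other than $p$ are false.

**Proposition 7 (From formulae to resolvers).** *Let $\psi$ be a formula and $w$ a word such that $\varphi_{\mathcal A}[x:=\psi]$ holds on $zw$ for every finite binary word $z$. Then $\mathcal A$ has a counter-free resolver.*

*Proof.* Put $e(\varepsilon)=1$ and $e(ua_k)=B_ke(u)$. By (1), there is exactly one $t\in\{1,\dots,n\}$ with $0^te(u)w\models\psi$. Let $\rho(u)=q_t$. Formula (2), evaluated on $0^ne(ua_k)w$, gives $(\rho(u),a_k,\rho(ua_k))\in\Delta$. The function $\rho$ is definable by (F1)–(F3). □

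For the converse, the resolver has to read an infinite word from right to left, so its run has no starting point. We first determine which of finitely many objects recur infinitely often, and then proceed deterministically. A case distinction of this kind is also used in translations of LTL to deterministic automata, such as [KE12].

**Lemma 8 (Runs without a beginning).** *If $\mathcal A$ has a counter-free resolver, then there is a definable $\rho:\Sigma^\omega\to Q$ with $(\rho(w),a,\rho(aw))\in\Delta$ for all $a$ and $w$.*

*Proof.* Let $u*d$ be the state reached from $d$ by reading $u$ from right to left. The nonempty sets $w[0,k)*D$ decrease with $k$, so they stabilize at a set $I(w)$. We have $I(aw)=a*I(w)$, and $I$ is definable by (F2).

Fix a linear order on the nonempty subsets of $D$, and fix an element $d_S$ of each such subset $S$. Let $S(w)$ be the least set that equals $I(w_k)$ for infinitely many $k$. Then $S(aw)=S(w)$.

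If $k<l$ and $I(w_k)=I(w_l)=S$, then $w[k,l)$ permutes $S$. By counter-freeness it fixes $S$ pointwise. Hence the state

$$d(w)=w[0,k)*d_{S(w)}$$

is the same for all $k$ with $I(w_k)=S(w)$. It follows that $d(aw)=a*d(w)$. The description of $d(w)$ is first-order, so we can take $\rho(w)=\pi(d(w))$. □

**Proposition 9 (From resolvers to formulae).** *If $\mathcal A$ has a counter-free resolver, then $\varphi_{\mathcal A}$ is unifiable.*

*Proof.* For an infinite binary word $w$ starting with $1$, put $\mathrm{dec}(w)=a_k\,\mathrm{dec}(w')$ if $w=B_kw'$ and $w'$ starts with $1$. If there is no such $k$, put $\mathrm{dec}(w)=a_1^\omega$.

Let $\rho$ be given by Lemma 8. The function $\rho\circ\mathrm{dec}$ is definable. To see this, relativize the sentences for $\rho$ to the first positions of the decoded blocks, and use (F3) with the suffix $a_1^\omega$ when there are finitely many blocks. By (F1), some formula $\psi$ defines

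$$\{0^tw\mid 1\le t\le n,\ w\text{ starts with }1,\ \rho(\mathrm{dec}(w))=q_t\}.$$

With $x:=\psi$, formula (1) holds by construction and formula (2) holds by Lemma 8. □

## 4 A System for the Halting Problem

In this section, we construct a system that has a counter-free resolver iff a given machine halts. We use machines whose tape doubles at every step.

**Definition 10 (Sweep machine).** *A sweep machine $M$ has a finite set $H$ of states, an initial state $h_0$, a set $H_{\rm stop}\subseteq H$, a finite alphabet $\Gamma$ with letters $\gamma_0$ and $\square$, and a function $\delta:H\times\Gamma\to H\times\Gamma$. A* sweep *starts in $h_0$ and rewrites a word $c$ from left to right, letter by letter, into a word $\tilde c$. Put*

$$c_1=\gamma_0,\qquad c_{j+1}=\tilde c_j\,\square^{|c_j|}.$$

*Sweep $j$* stops *if the sweep over $c_j$ ends in $H_{\rm stop}$. The machine* halts *if some sweep stops.*

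**Lemma 11.** *Halting of sweep machines is $\Sigma^0_1$-hard.*

*Proof.* Consider a Turing machine started on the blank tape. Write configurations as words in which the scanned symbol also carries the state. Each symbol of the next configuration is then a function $\lambda$ of three neighbouring symbols.

Let every letter of $\Gamma$ hold three symbols. The letter $\square$ holds three blanks, and $\gamma_0$ holds the initial scanned symbol followed by two blanks. A sweep remembers the last two symbols, initially blanks, and replaces the symbol $s_k$ by $\lambda(s_{k-2},s_{k-1},s_k)$. This produces the next configuration, shifted by one position.

After $r$ steps, the visited positions lie between $0$ and $2r$. Since $c_{r+1}$ holds $3\cdot2^r\ge2r+3$ symbols, nothing is lost in the next step. The sweep stops if it has seen a halting state. □

We first describe the system informally. A state is one tape cell with two ports. A cell cannot see its neighbours, so it *guesses* the messages that pass through its open ports. These guesses are the only nondeterminism.

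The input can test the last guess at a port. Tests are grouped into rows, and rows into rounds. After a round, the mode of the port says whether some row consisted of successful tests only. If ports of different modes could always be driven to different guesses, one round could flip all modes at once. A counter-free resolver does not allow this. So two ports of different modes always agree, and they can be plugged together. The resulting longer tape has a free port again, whose tests are addressed by a larger unary number.

Let $\mathit{Msg}=H\times\{0,1,\mathsf{stop}\}$ and fix $m_0\in\mathit{Msg}$. The alphabet $\Sigma$ consists of the *tick* $\mathsf t$ and the *closing letters* $\mathsf{row}$, $\mathsf{end}$ and $\mathsf{test}_m$ for $m\in\mathit{Msg}$. For a closing letter $c$, the word $[c]_j=\mathsf t^jc$ is a *command of level $j$*. Let $C_i$ be the set of commands of level at least $i$.

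A *port* has a status (*closed*, *ready* or *open*), a register with a value in $\mathit{Msg}$, a mode in $\{0,1\}$, and two Boolean flags $f,g$. The *initial* port is closed and has register $m_0$, mode $0$ and flags $(f,g)=(1,0)$.

A *cell* has two ports numbered $0$ and $1$, a letter $\gamma\in\Gamma$, and a bit saying whether it is *stopped*. One port is designated as its *entry* and the other as its *exit*. A cell is *at rest* if both ports are closed, $\gamma=\gamma_0$, port $0$ is the entry, and it is not stopped.

**Definition 12 (The system $\mathcal A(M)$).** *The states are the cells. A tick leaves a stopped cell unchanged. On any other cell it acts as follows.*

1. *Every ready port becomes open.*
2. *The cell chooses $(h,o)\in\mathit{Msg}$. Let $(h',\gamma')=\delta(h,\gamma)$.*
3. *If the entry is open, $(h,o)$ is written to its register. If it is closed, we require $h=h_0$.*
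4. *If the exit is open, $(h',o)$ is written to its register. If it is closed and $h'\in H_{\rm stop}$, we require $o=\mathsf{stop}$. If it is closed and $h'\notin H_{\rm stop}$, we require $o$ to be its mode, and the exit becomes ready.*
5. *If $o=0$, the letter becomes $\gamma'$. If $o=1$, the letter becomes $\square$, and entry and exit are exchanged. If $o=\mathsf{stop}$, the cell becomes stopped.*

*A closing letter $c$ acts deterministically. A closed port becomes initial. An open port keeps its register, mode and flags. A ready port* executes *$c$ as follows, and then sets its register to $m_0$:*

- *$\mathsf{test}_m$ sets $f:=0$ if the register differs from $m$;*
- *$\mathsf{row}$ sets $g:=g\vee f$ and then $f:=1$;*
- *$\mathsf{end}$ sets the mode to $g$ and then $(f,g):=(1,0)$.*

*Finally, the cell is put at rest, without further change to registers, modes or flags.*

We now arrange cells in a line, each with one port facing left and the other facing right. The two outermost ports are the *left end* and the *right end*, and all other ports are *inner*. The *mode* of a line is the mode of its right end. The mirror image $\overline Y$ of a line $Y$ reverses the order of the cells and exchanges left and right.

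**Definition 13 (Segment).** *A $1$-segment is a cell at rest whose port $0$ faces left. An $(i+1)$-segment is a line $X\overline Y$, where $X$ and $Y$ are $i$-segments of modes $0$ and $1$, respectively.*

*A* run *of a line consists of runs of all its cells on the same word. It is* coherent *if, after every tick, any two facing ports that are both open have equal registers.*

**Lemma 14 (Simulation of a sweep).** *Suppose that sweeps $1,\dots,i-1$ do not stop. Then every $i$-segment $X$ has exactly one coherent run on $\mathsf t^i$, and the choices in it depend only on $i$ and the mode of $X$. After this run, the inner ports are open and the left end is closed. Moreover:*

- *(a) If sweep $i$ stops, all cells are stopped and the right end is closed.*
- *(b) Otherwise, no cell is stopped and the right end is ready. In mode $0$, the cells spell $\tilde c_i$ and all exits face right. In mode $1$, all cells hold $\square$ and all exits face left.*

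*Proof.* We use induction on $i$. We claim that there is exactly one coherent run on $\mathsf t^{i-1}$, and that after it:

- the cells spell $c_i$, none is stopped, and all exits face right;
- both ends are closed, and all inner ports are ready or open.

This is clear for $i=1$. For $i>1$, apply (b) to the two halves of $X$. The two middle ports are not open during these ticks, so coherence imposes no condition between the halves.

At tick $i$ all inner ports are open. Coherence says that all cells choose the same $o$, and that each cell chooses as $h$ the value $h'$ of its left neighbour. The left end forces the first $h$ to be $h_0$, so the cells perform the sweep over $c_i$. The right end determines $o$. The conclusions follow from steps 4 and 5. □

Under the hypothesis of the lemma, consider a coherent run of an $i$-segment on a command in $C_i$. The inner ports are open at the closing letter. They therefore keep their modes and flags, and the result is again an $i$-segment. If sweep $i$ does not stop, we also have the following.

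- On a command of level $i$, the right end executes the closing letter, with the register it had before the command. The left end becomes initial.
- On a command of higher level, the right end is open from tick $i+1$ on. It keeps its mode and flags.

### 4.1 Correctness

**Theorem 15.** *The system $\mathcal A(M)$ has a counter-free resolver iff $M$ halts.*

We begin by showing that the doubling cannot end unless the machine halts.

**Proposition 16 (Soundness).** *If $\mathcal A(M)$ has a counter-free resolver, then $M$ halts.*

*Proof.* Let $(D,\pi)$ be a counter-free resolver and suppose that no sweep stops. An *$i$-network* is a line of states of $D$ whose labels form an $i$-segment, and whose run on every word of $C_i^*$ is coherent. There are finitely many $i$-networks. If $X$ is one and $v\in C_i^*$, then so is $X\cdot v$. We show that $i$-networks exist for all $i$.

Any state $d\cdot\mathsf{end}$ is a $1$-network. Now assume that $i$-networks exist. We claim:

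> (∗) There are $i$-networks $X$ and $Y$ of modes $0$ and $1$ such that, for every $v\in C_{i+1}^*$, the right ends of $X\cdot v$ and $Y\cdot v$ have equal registers.

Suppose not. Let $P_b$ be the set of $i$-networks of mode $b$ whose right end has flags $(1,0)$. The union $P_0\cup P_1$ is nonempty, since it contains $X\cdot[\mathsf{end}]_i$ for every $i$-network $X$. We build a word $u\in C_i^*$ from left to right, with one row for each $X\in P_0$.

In the row of $X$, we treat each $Y\in P_1$ in turn. Let $z$ be the word built so far. It contains no command $[\mathsf{end}]_i$, so $X\cdot z$ and $Y\cdot z$ are $i$-networks of modes $0$ and $1$. As (∗) fails, there is $v\in C_{i+1}^*$ such that the right ends of $X\cdot zv$ and $Y\cdot zv$ have different registers. Append $v\,[\mathsf{test}_m]_i$, where $m$ is the register of the former. When all $Y$ have been treated, append $[\mathsf{row}]_i$. After the last row, append $[\mathsf{end}]_i$.

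Every $X\in P_0$ passes all level-$i$ tests of its own row, so $X\cdot u\in P_1$. Every $Y\in P_1$ fails a test in each row, so $Y\cdot u\in P_0$. This also holds if one of the two sets is empty. Hence, for $X\in P_0\cup P_1$, the networks $X\cdot u^N$ and $X\cdot u^{N+1}$ have different modes for all $N$. This contradicts counter-freeness and proves (∗).

For $X,Y$ as in (∗), the line $X\overline Y$ is an $(i+1)$-network. Coherence within each half holds because $C_{i+1}\subseteq C_i$. Suppose that the middle ports are open after $v\,\mathsf t^j$, where $v\in C_{i+1}^*$. Then $j>i$, so $v\,[\mathsf{end}]_j\in C_{i+1}^*$. The closing letter does not change the two registers, so they are equal by (∗).

Finally, take $i\ge|D|$ and let $d$ be the rightmost state of an $i$-network. The right end is ready in $d\cdot\mathsf t^i$ and open in $d\cdot\mathsf t^{i+1}$. But these two states coincide by counter-freeness, a contradiction. □

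For the opposite direction, a segment simulates a segment of twice its length and behaves like one of the two halves. The halves agree on all tests, so the choice between them is a definable function of the input.

**Proposition 17 (Completeness).** *If $M$ halts, then $\mathcal A(M)$ has a counter-free resolver.*

*Proof.* Let $J$ be the first sweep that stops. Let $S_i$ be the $i$-segment in which all ports are initial, except for the modes of the inner ports, which are prescribed by Definition 13.

A *plan of level $i$* is a definable function $w\mapsto S_i(w)$ from $C_i^*\mathsf t^*$ to lines of cells, with $S_i(\varepsilon)=S_i$, whose values along the prefixes of any word form a coherent run. We construct plans for $i=J,J-1,\dots,1$.

*Level $J$.* Use the run of Lemma 14 on the first $J$ ticks of each command. All cells are then stopped, and both ends are closed and become initial at the closing letter. Tick $J$ overwrites all inner registers with fixed values. Hence $S_J(v\,\mathsf t^j)$, for $v\in C_J^*$, depends only on $\min(j,J)$ and on whether $v$ is empty. It is therefore definable.

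*From level $i+1$ to level $i$.* Write $S_{i+1}(v)=X^0(v)\,\overline{X^1(v)}$. Then $X^b(\varepsilon)$ is $S_i$ with the mode of the right end set to $b$. For $v\in C_{i+1}^*$, the right ends of $X^0(v)$ and $X^1(v)$ have the same register $r(v)$. For $v=\varepsilon$ it is $m_0$. Otherwise both ports were open after the last tick, and coherence applies. The function $r$ is definable.

Every $w\in C_i^*\mathsf t^*$ factors uniquely as

$$w=v_0\,[e_1]_i\,v_1\cdots[e_k]_i\,v_k$$

with closing letters $e_1,\dots,e_k$, words $v_0,\dots,v_{k-1}\in C_{i+1}^*$, and $v_k\in C_{i+1}^*\mathsf t^*$. We define the run of $S_i$ as follows. If its mode is $b$ at the beginning of $v_l$, then during $v_l$, and during the $i$ ticks of the next command of level $i$, it copies the choices of the half $X^b$. For this purpose the plan of level $i+1$ is restarted at the beginning of $v_l$.

The following invariant holds:

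> $S_i(w)$ agrees with $X^b(v_k)$, where $b$ is the current mode, except possibly in the flags of the right end and in the registers of inner ports that are not open.

Indeed, the exceptional components do not affect which choices are allowed, and a register is overwritten at the tick at which its port opens. At a closing letter of level above $i$, the right end and all inner ports are open, so the invariant is preserved. At a closing letter of level $i$, the left end becomes initial, the right end gets register $m_0$ and some mode $b'$, and all cells are put at rest. Thus the invariant holds again with $X^{b'}(\varepsilon)$. In particular, the run is well defined and coherent.

It remains to check definability. By the invariant, a letter $e_l=\mathsf{test}_m$ fails iff $m\ne r(v_{l-1})$. This condition does not depend on the mode, and it is first-order. Call a letter $e_l=\mathsf{row}$ *full* if no test among the $e$'s has failed since the preceding $\mathsf{row}$ or $\mathsf{end}$ among them, or since the beginning if there is none. With the same conventions, the right end satisfies:

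- $f=1$ iff no test has failed since the last $\mathsf{row}$ or $\mathsf{end}$;
- $g=1$ iff a full row has occurred since the last $\mathsf{end}$;
- the mode is the value of $g$ just before the last $\mathsf{end}$, and $0$ if there is none.

These conditions are first-order. So $b$, and hence $X^b(v_k)$, is a definable function of $w$. Finally, an inner register holds the value it had after the last tick at which its port was open, or $m_0$ if there was no such tick. This is definable too, so we have a plan of level $i$.

*All words.* A command of level $0$ finds both ports closed and returns the cell to $S_1$. Put $\rho(w)=S_1(w')$, where $w'$ is the part of $w$ after its last command of level $0$, or $w$ itself if there is none. Then $\rho$ is definable and follows the transitions of $\mathcal A(M)$. □

We can now answer the first question.

**Theorem 18.** *Unifiability with parameters in LTL is $\Sigma^0_1$-complete, and admissibility of rules with parameters is $\Pi^0_1$-complete. Hardness holds already for formulae of the **X**-fragment with one variable and one parameter.*

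*Proof.* The upper bounds follow by enumerating substitutions and checking validity. By Theorems 6 and 15, the formula $\varphi_{\mathcal A(M)}$ is unifiable iff $M$ halts, so Lemma 11 gives hardness. The rule $\varphi/\mathbf{ff}$ is admissible iff $\varphi$ is not unifiable. □

## 5 Most General Unifiers

In this section, we extend the existence theorem of [BR11] to formulae with parameters. As in that work, and in the method of projective formulae [Ghi00], the unifier leaves suitable words unchanged and repairs all others. With parameters, the repair has to respond to parameter values that it does not control, and it has to do so definably.

**Theorem 19.** *LTL with parameters is unitary.*

*Proof.* Let $\varphi$ be unifiable, with parameters $P$ and variables $V$. The *type* of a word over $2^{P\cup V}$ is the set of subformulae of $\varphi$ that it satisfies. By the one-step unfolding of **U**, the type of $uw$ depends only on $u$ and the type of $w$.

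For $f:(2^P)^+\to2^V$ and $u\in(2^P)^+$, let $\hat f(u)$ be obtained from $u$ by adding $f(u[i,|u|))$ to the $i$th letter, for every $i$. An *extension* of a type $T$ is a definable $f$ such that $\hat f(u)w\models\varphi$ for all $u\in(2^P)^+$ and all $w$ of type $T$. For every type that has an extension, fix one and call it $f_T$.

Call a word *good* if each of its suffixes satisfies $\varphi$ and has a type with an extension. There are finitely many types, so the set of good words is definable. It is also closed under suffixes.

We first show that $\theta[w]$, restricted to $P\cup V$, is good for every unifier $\theta$ and every word $w$. Its suffixes are again of this form and satisfy $\varphi$, so it suffices to find an extension of its type. Put

$$f(u)=\{x\in V\mid uw\models\theta(x)\},$$

where the atoms outside $P$ are false in $u$. This function is definable by (F1) and (F3). Moreover, $\hat f(u)\,\theta[w]=\theta[uw]\models\varphi$, as required.

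Now fix a unifier $\tau$ that uses only atoms of $P$. One is obtained from any unifier by replacing the other atoms by $\mathbf{ff}$. For $x\in V$, let $\sigma(x)$ hold on $w$ iff one of the following applies:

1. $w$ is good and $x\in w[0]$;
2. $w=uw'$, where $u$ is nonempty and $w'$ is the longest good suffix, and $x\in f_T(u|_P)$ for the type $T$ of $w'$;
3. no suffix of $w$ is good and $w\models\tau(x)$.

These conditions are first-order, so $\sigma(x)$ can be written in LTL by (F1). In the three situations, $\sigma[w]$ equals $w$, $\hat f_T(u|_P)\,w'$ and $\tau[w]$, respectively. Each of these satisfies $\varphi$, so $\sigma$ is a unifier.

Finally, let $\theta$ be any unifier. Since $\theta[w]$ is good, we have

$$w\models\theta(\sigma(x))\iff\theta[w]\models\sigma(x)\iff x\in\theta[w][0]\iff w\models\theta(x).$$

Thus $\sigma$ is more general than $\theta$. □

The proof does not tell us which types have an extension, and this is unavoidable.

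**Corollary 20.** *No algorithm computes a most general unifier for every unifiable formula, even if some unifier is supplied with the input.*

*Proof.* Let $y$ be a new variable and consider

$$\chi=(y\leftrightarrow\mathbf Xy)\wedge(y\to\varphi_{\mathcal A(M)}).$$

It is unified by $x,y:=\mathbf{ff}$. If $M$ halts, it also has a unifier with $y:=\mathbf{tt}$.

Conversely, let $\theta$ be a unifier with $w\models\theta(y)$ for some word $w$. By the first conjunct, $\theta(y)$ holds on $zw$ for every finite binary word $z$. By the second, so does $\theta(\varphi_{\mathcal A(M)})$. Propositions 7 and 16 then show that $M$ halts.

Hence, for a most general unifier $\sigma$ of $\chi$, the formula $\sigma(y)$ is satisfiable iff $M$ halts. Since satisfiability is decidable, $\sigma$ cannot be computable. □

## 6 Unification Type of the X-fragment

In this section, there are no parameters and all substitutions use only **X**. The resulting logic is also known as $\mathbf{Alt}_1+\Diamond\top$.

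**Theorem 21.** *The **X**-fragment without parameters is nullary.*

Consider the directed graph on $\{0,1,2,3\}$ with the following edges:

- $i\to0$ for every $i$, including $i=0$;
- $0\to1$;
- $i\to j$ for all distinct $i,j\in\{1,2,3\}$.

Code the vertices by the four valuations of two variables, and let $\beta_i$ be the Boolean formula describing vertex $i$. We use the formula

$$\varphi=\bigvee_{i\to j}(\mathbf X\beta_i\wedge\beta_j).$$

Call a function on $\Lambda^\omega$, for a finite alphabet $\Lambda$, *local* if it depends only on the first $k$ letters for some $k$. Up to equivalence, the unifiers of $\varphi$ are the local functions $f:\Lambda^\omega\to\{0,1,2,3\}$ with $f(w)\to f(aw)$ for all $a$ and $w$. Here $f$ is more general than $g$ iff there is a local $h$ with values in $\Lambda$ such that

$$g(w)=f\big(h(w_0)h(w_1)\cdots\big)\quad\text{for all }w.$$

We may allow arbitrary finite alphabets, since composing with a surjection from a set of valuations onto $\Lambda$ gives an equally general function. The constant $0$ is a unifier. As the only loop is at $0$, every unifier satisfies $f(a^\omega)=0$ for all letters $a$.

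We follow the scheme of filtering unification [GS04]: the unifiers are directed, but none is most general.

**Lemma 22.** *Any two unifiers of $\varphi$ have a common generalization.*

*Proof.* Let $f,f'$ be unifiers over disjoint alphabets $\Lambda,\Lambda'$, and fix $a\in\Lambda$ and $a'\in\Lambda'$. We define $e$ over $\Lambda\cup\Lambda'$. On $\Lambda^\omega$ it equals $f$. If $w$ starts in $\Lambda$ and its maximal prefix over $\Lambda$ is a finite word $ub$ with last letter $b$, put $e(w)=f(ua^\omega)$. Words starting in $\Lambda'$ are treated symmetrically.

If $f$ and $f'$ depend on $k$ letters, then $e$ depends on $k+1$ letters. If $b$ and $w[0]$ belong to the same alphabet, then $e(w)\to e(bw)$ because $f$ and $f'$ are unifiers. Otherwise $e(bw)=0$, and the edge exists as well. So $e$ is a unifier. The inclusions of the two alphabets show that it generalizes both $f$ and $f'$. □

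The second lemma is a cops-and-robber argument. A local function must catch up with a given walk within a bounded time, but the walk can evade it for longer.

**Lemma 23.** *The formula $\varphi$ has no most general unifier.*

*Proof.* Let $f$ be a unifier over $\Lambda$ that depends on $k$ letters. We define $g$ over $\{s,+1,-1\}$. Suppose that $w$ begins with $b_r\cdots b_1s$, where $1\le r\le k+1$ and all $b_j\in\{+1,-1\}$. Then $g(w)$ is the element of $\{1,2,3\}$ congruent to $1+b_2+\dots+b_r$ modulo $3$. On all other words, $g(w)=0$. This function is a unifier.

Suppose that $f$ is more general than $g$, as witnessed by $h$. We construct words $w^{(r)}$ and $z^{(r)}$ for $r=1,\dots,k+1$. Start with $w^{(1)}=(+1)s^\omega$ and $z^{(1)}=a^\omega$ for some $a\in\Lambda$, and continue by

$$w^{(r+1)}=b_{r+1}w^{(r)},\qquad z^{(r+1)}=h(w^{(r+1)})\,z^{(r)}.$$

Put $R_r=g(w^{(r)})$ and $F_r=f(z^{(r)})$, so that $R_1=1$ and $F_1=0$. By choosing $b_{r+1}$, we can make $R_{r+1}$ either element of $\{1,2,3\}\setminus\{R_r\}$. We maintain $R_r\neq F_r$ as follows.

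- If $F_r\ne0$, choose $R_{r+1}=F_r$. There is no loop at $F_r$, so $F_{r+1}\ne R_{r+1}$.
- If $F_r=0$, choose $R_{r+1}\in\{2,3\}\setminus\{R_r\}$. Then $F_{r+1}\in\{0,1\}$, so again $F_{r+1}\neq R_{r+1}$.

Now let $w=w^{(k+1)}$. The words $z^{(k+1)}$ and $h(w_0)h(w_1)\cdots$ have the same first $k$ letters. Hence $F_{k+1}=g(w)=R_{k+1}$, a contradiction. □

*Proof of Theorem 21.* Suppose that $\varphi$ has a minimal complete set of unifiers. By minimality, its members are pairwise incomparable. By Lemma 22 and completeness, any two members have a common generalization in the set, so they are equal. The set therefore consists of a most general unifier, contradicting Lemma 23. □

## 7 Discussion on Extensions

The soundness proof depends on the inability of LTL to count modulo two. It does not apply when unifiers may be arbitrary $\omega$-regular properties, as in the linear-time $\mu$-calculus. We leave the decidability of that problem open.

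The completeness proof refers to the last command of each level, and it nests such references once for every sweep. It therefore does not apply to unifiers built from **X** and **F** alone. This fragment lies between the decidable case of [vG24] and Theorem 18, and we leave it open as well.

## 8 Conclusions

We have shown that a single parameter makes unification and admissibility in LTL undecidable. Most general unifiers continue to exist, but they cannot be computed. The **X**-fragment behaves in the opposite way: unifiability is decidable, while minimal complete sets of unifiers can fail to exist even without parameters.
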